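\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\res}[1]{\!\downarrow_{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Recognizing permutation modules over $p$-groups from their layers over a normal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite $p$-group, $N$ a normal subgroup and $R$ a complete discrete valuation ring of mixed characteristic. If an $RG$-lattice $U$ is a permutation module over $N$, then sorting the $N$-orbits by size produces canonical $(R/pR)[G/N]$-modules $T_0,T_1,\dots$. We prove that for $p\geq5$, the lattice $U$ is a permutation module exactly when every $T_i$ is one. It is even enough that the $T_i$ have filtrations with permutation factors whose lengths satisfy $\ell_i+\ell_{i+1}\leq p-2$, and this bound is optimal. For $p=2,3$ the first statement is false, and in finite rank a condition on the character of $U^N$ repairs it. For every $p$, we show that Weiss' Theorem remains true with ``free'' replaced by ``permutation'', once $U^N$ is replaced by a lattice interpolating between invariants and coinvariants. These results weaken the hypotheses of theorems of MacQuarrie--Zalesskii and Estanislau. Apart from the character criterion, they hold for pseudocompact lattices of any rank.

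\medskip
\noindent\textbf{keywords}: finite $p$-groups, permutation modules, Weiss' Theorem, pseudocompact lattices
\end{abstract}

\section{Introduction}

Fix a prime $p$, a finite $p$-group $G$ and a normal subgroup $N\lhd G$. The letter $R$ stands for a complete discrete valuation ring of characteristic $0$, with prime element $\pi$ and residue field $\F$ of characteristic $p$. We write $\overline M=M/\pi M$. As in \cite{MSZ}, modules are pseudocompact, submodules are closed and homomorphisms are continuous. This covers all finitely generated modules, for which the topology can be ignored.

An $RG$-\emph{lattice} is an $RG$-module that is free over $R$, meaning a product of copies of $R$. If $A$ is a quotient ring of $R$, an $AG$-\emph{permutation module} is a product of modules $A[G/H]$ with $H\leqslant G$ (see \cite[\S2.3]{MSZ} for equivalent definitions). We write $U\res N$, $U^N$ and $U_N$ for the restriction, the invariants and the coinvariants of $U$. The basic tool for recognizing permutation modules is a theorem of Weiss \cite{Weiss}, which MacQuarrie, Symonds and Zalesskii proved in the following generality.

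\begin{theorem}[{\cite[Theorem 1.2]{MSZ}}]\label{weiss}
An $RG$-lattice $U$ is a permutation module provided that $U\res N$ is a free $RN$-module and $U^N$ is an $R[G/N]$-permutation module.
\end{theorem}

A permutation module need not be free over $N$, and the theorem becomes false if ``free'' is simply changed to ``permutation''. MacQuarrie and Zalesskii \cite{MZ} found necessary and sufficient conditions when $R=\Z_p$ and $|N|=p$, and Estanislau extended their result to all $R$ and $N$. Call a module \emph{coflasque} if its first cohomology vanishes on every subgroup. Call it a \emph{permutation block module} if it is a finite direct sum $\bigoplus_{i\geq1}B_i$, with $B_i$ a permutation module over $R/p^iR$.

\begin{theorem}[{\cite[Theorem 2]{Est}}]\label{est}
An $RG$-lattice $U$ of finite rank is a permutation module if and only if
\begin{enumerate}
\item $U\res N$ is a permutation module,
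\item the $R[G/N]$-module $U^N$ is coflasque and $U_N$ is a permutation module,
\item $(U/U^N)_N$ is a permutation block module.
\end{enumerate}
\end{theorem}

None of these conditions can simply be deleted \cite{Est,MS,MZ}. We show that the second and third can nevertheless be replaced by much less. When $U\res N$ is a permutation module, $U_N$ is a lattice and the natural map $U^N\to U_N$ is injective. We then regard $U^N$ as a submodule of $U_N$, so that $(U/U^N)_N=U_N/U^N$.

\begin{defn}\label{layers}
Suppose that $U\res N$ is a permutation module. Put $U_N^{(-1)}=0$ and, for $i\geq0$,
\[
U_N^{(i)}=\{w\in U_N: p^iw\in U^N\},\qquad
T_i(U)=\frac{U_N^{(i)}+pU_N}{U_N^{(i-1)}+pU_N}.
\]
We call the $(R/pR)[G/N]$-modules $T_i(U)$ the \emph{layers} of $U$.
\end{defn}

The layer $T_i(U)$ is free over $R/pR$, with one generator for each indecomposable summand of $U\res N$ of rank $p^i$. Our main result is the following.

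\begin{theorem}\label{main}
Let $U$ be an $RG$-lattice and $N\lhd G$. If $p\geq5$, then $U$ is a permutation module if and only if
\begin{enumerate}
\item $U\res N$ is a permutation module,
\item every $T_i(U)$ is an $(R/pR)[G/N]$-permutation module.
\end{enumerate}
For arbitrary $p$ and $U$ of finite rank, the equivalence holds with Condition 2 replaced by
\begin{enumerate}
\item[$2'$.] every $\overline{T_i(U)}$ is an $\F[G/N]$-permutation module, and $\rank U^H=\sum_i\dim\overline{T_i(U)}^{\,H}$ whenever $N\leqslant H\leqslant G$ and $H/N$ is cyclic.
\end{enumerate}
\end{theorem}

To compare the two theorems, assume the conditions of Theorem \ref{est} and write $Q=U_N/U^N=\bigoplus B_i$. Then $T_i(U)\simeq B_i/pB_i$ for $i\geq1$, while $T_0(U)$ is the kernel of $U_N/pU_N\to Q/pQ$, a map that splits because $U^N$ is coflasque. So Conditions 2 and $2'$ follow at once. Condition 2 retains only these subquotients. It asks nothing about how they are glued together, and nothing further about the lattices $U^N$ and $U_N$. For example, if $R=\Z_p$ and $|N|=p$, it says that $\widehat{H}^0(N,U)$ and $(U/U^N)_N$ are permutation modules over $\F_p$.

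The restriction $p\geq5$ comes from a sharper statement, in which the layers need not be permutation modules. The \emph{permutation length} $\ell(T)$ of an $(R/pR)[G/N]$-module $T$ is the least length of a filtration of $T$ whose factors are $(R/pR)[G/N]$-permutation modules. Thus $\ell(0)=0$, and $\ell(T)=\infty$ if there is no such filtration.

\begin{theorem}\label{length}
Let $p$ be odd and let $U$ be an $RG$-lattice such that $U\res N$ is a permutation module. If
\[
\ell(T_i(U))+\ell(T_{i+1}(U))\leq p-2\qquad\text{for all }i\geq0,
\]
then $U$ is a permutation module.
\end{theorem}

Both theorems rest on a version of Theorem \ref{weiss} that is valid for every prime. If $U\res N$ is a permutation module and $t\in R$ divides $p$, define
\[
U_{N,t}=\sum_{i\geq0}t^i\,U_N^{(i)}\leqslant U_N .
\]
This is $U_N$ for $t=1$ and $U^N$ for $t=p$. If $U\res N$ is free, it is isomorphic to $U^N$ for every $t$.

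\begin{theorem}\label{inter}
Suppose that $p=st$, where neither $s$ nor $t$ is a unit of $R$. An $RG$-lattice $U$ is a permutation module if and only if $U\res N$ and $U_{N,t}$ are permutation modules.
\end{theorem}

If $R$ is ramified one can take $t=\pi$. Otherwise one takes $t=\sqrt p$ over $R[\sqrt p\,]$, which loses nothing (Remark \ref{base}). We also obtain the following in the language of Theorem \ref{est}.

\begin{corol}\label{cor}
Theorem \ref{est} holds for lattices of any rank. Moreover, its Condition 2 may be deleted if $(U/U^N)_N$ is replaced by $(U/2pU^N)_N$ in Condition 3.
\end{corol}

These results are sharp. The bound $p-2$ cannot be raised to $p-1$ for any $p$ (Example \ref{ex1}), and Theorem \ref{inter} fails for $t=1$ and for $t=p$ (Example \ref{ex2}). For $p=2,3$, Conditions 1 and 2 of Theorem \ref{main} are insufficient even when $U^N$ and $U_N$ are permutation modules (Example \ref{ex3}).

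The proofs use Theorem \ref{weiss} but not Theorem \ref{est}. The construction $U\mapsto U_{N,t}$ is transitive in $N$, which reduces Theorem \ref{inter} to the case $|N|=p$. There we use the idea of \cite{MZ} of removing a summand on which $N$ acts trivially and applying Weiss' Theorem to what remains. The filtration in Definition \ref{layers} appears modulo $\pi$ in \cite[Proposition 10]{Est}, and interpolating between two lattices after a ramified extension is a familiar device from the theory of buildings. Lifting a permutation structure from a quotient of $R$ goes back to Weiss \cite{Weiss} and Cliff--Weiss \cite{CW}. The estimate behind Theorem \ref{length} is a variant of Minkowski's lemma, of the kind studied by Silverberg and Zarhin \cite{SZ}.

\section{Preliminaries}

We use the basic properties of pseudocompact modules freely (see \cite[\S2]{MSZ}). They form an abelian category with exact products, free modules are projective, and Nakayama's Lemma holds. Submodules of lattices are lattices. A homomorphism $X\to Y$ of $RG$-modules is \emph{supersurjective} if $X^H\to Y^H$ is onto for all $H\leqslant G$. The first lemma collects standard facts.

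\begin{lemma}\label{facts}
Let $A$ be a nonzero quotient ring of $R$, let $\mathfrak a$ be a proper ideal of $R$, and let $P$ be an $RG$-permutation module.
\begin{enumerate}
\item A homomorphism of free $A$-modules that is bijective modulo $\pi$ is bijective.
\item Direct summands of $AG$-permutation modules are $AG$-permutation modules.
\item Every homomorphism $P\to Y$ lifts along every supersurjective map $X\to Y$.
\item The map $P\to P/\mathfrak aP$ is supersurjective. Every extension of one $RG$-permutation module by another splits.
\item Every decomposition of the $\F G$-module $\overline P$ into two summands lifts to $P$.
\item If $L$ is a lattice, $L/\mathfrak aL$ is an $(R/\mathfrak a)G$-permutation module and $L\to L/\mathfrak aL$ is supersurjective, then $L$ is a permutation module.
\end{enumerate}
\end{lemma}

\begin{proof}
In Part 1 the map is onto by Nakayama's Lemma, so it splits, and its kernel vanishes modulo $\pi$. Part 2 follows from \cite[\S3]{MSZ}, since the modules $A[G/H]$ are indecomposable. For Part 3, write $P=\bigoplus_H\Ind_H^G E_H$, with $E_H$ free over $R$ and trivial over $H$, and use $\Hom_{RG}(\Ind_H^GE_H,-)=\Hom_R(E_H,(-)^H)$. The first assertion of Part 4 is seen on orbit sums, and the second is \cite[Corollary 6.8]{MSZ}.

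For Part 5, the two summands are by Part 2 the reductions of $RG$-permutation modules $X$ and $Y$. Parts 3 and 4 lift $X\oplus Y\to\overline P$ to a map $X\oplus Y\to P$, which is bijective by Part 1. Part 6 follows in the same way from Parts 3 and 1.
\end{proof}

It is convenient to study the inclusion $U^N\leqslant U_N$ on its own.

\begin{defn}
A \emph{pair} for $G$ consists of an $RG$-lattice $W$ and a submodule $V$ containing $p^lW$ for some $l$. Put $W^{(-1)}=0$ and, for $i\geq 0$ and $t$ dividing $p$,
\[
W^{(i)}=\{w\in W:p^iw\in V\},\qquad
T_i(W,V)=\frac{W^{(i)}+pW}{W^{(i-1)}+pW},\qquad
L_t(W,V)=\sum_{i\geq 0} t^iW^{(i)} .
\]
A \emph{Smith decomposition} is a finite decomposition of $R$-modules $W=\bigoplus_{i\geq0}W_i$ such that $V=\bigoplus p^iW_i$. The pair is \emph{split} if it has a Smith decomposition in which each $W_i$ is an $RG$-submodule and a permutation module.
\end{defn}

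\begin{lemma}\label{smith}
Let $W=\bigoplus W_i$ be a Smith decomposition of $(W,V)$, and let $p=st$.
\begin{enumerate}
\item The natural map $W_i/pW_i\to T_i(W,V)$ is bijective, and $L_t(W,V)=\bigoplus t^iW_i$.
\item If $s$ and $t$ are not units, then $\overline{L_t(W,V)}\simeq\bigoplus_i\overline{T_i(W,V)}$ as $\F G$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $W^{(i)}=\bigoplus_{j\leq i}W_j\oplus\bigoplus_{j>i}p^{j-i}W_j$, and so
\[
t^iW^{(i)}=\bigoplus_{j\leq i}t^{i-j}(t^jW_j)\oplus\bigoplus_{j>i}s^{j-i}(t^jW_j).
\]
These formulas give Part 1. Suppose that $s$ and $t$ are not units. They then show that the $RG$-homomorphism $W^{(i)}\to\overline{L_t(W,V)}$ induced by $w\mapsto t^iw$ has image $\overline{t^iW_i}$, and has the same kernel as the surjection $W^{(i)}\to\overline{T_i(W,V)}$. This gives Part 2.
\end{proof}

\begin{lemma}\label{pairofU}
If $U\res N$ is a permutation module, then $(U_N,U^N)$ is a pair for $G/N$ that has a Smith decomposition. If $U$ is a permutation module, then this pair is split.
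\end{lemma}

\begin{proof}
The coinvariants of $R[N/H]$ are $R$, and its invariants map isomorphically onto $|N:H|R$. Write $U\res N=\bigoplus U_i$, where $U_i$ is a product of modules $R[N/H]$ with $|N:H|=p^i$. Then $U_N=\bigoplus(U_i)_N$ is a Smith decomposition. All $N$-orbits on a transitive $G$-set have the same size. Hence, if $U$ is a permutation module, the $U_i$ can be chosen to be $RG$-permutation modules, and then so are the $(U_i)_N$.
\end{proof}

\begin{lemma}\label{trans}
Suppose that $U\res N$ is a permutation module, that $t$ divides $p$, and that $M\leqslant N$ is normal in $G$. Then the $R[G/M]$-lattice $U'=U_{M,t}$ is a permutation module over $N/M$, and $U'_{N/M,t}\simeq U_{N,t}$ as $R[G/N]$-modules.
\end{lemma}

\begin{proof}
The composite $U'\to U_M\to U_N$ induces an $RG$-homomorphism $\theta:U'_{N/M}\to U_N$. We show that $U'$ is a permutation module over $N/M$ and that $\theta$ maps $U'_{N/M,t}$ bijectively onto $U_{N,t}$. These assertions involve only the action of $N$, and all the constructions commute with products. So we may assume that $G=N$ and $U=R[N/H]$.

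Put $p^a=|MH:H|$ and $p^b=|N:MH|$. Every $M$-orbit on $N/H$ has size $p^a$, so Lemma \ref{smith} gives $U'=t^aU_M\simeq R[N/MH]$. Hence $\theta$ is injective with image $t^aU_N$. The same lemma gives $U'_{N/M,t}=t^bU'_{N/M}$ and $U_{N,t}=t^{a+b}U_N$, as required.
\end{proof}

We now give two conditions under which a pair is split.

\begin{lemma}\label{schanuel}
Let $(W,V)$ be a pair. If $W$ is a permutation module, $W/V$ is a permutation block module and $W\to W/V$ is supersurjective, then the pair is split.
\end{lemma}

\begin{proof}
Write $W/V=P/P'$, where $P=\bigoplus_{i\geq1}P_i$, the $P_i$ are $RG$-permutation modules and $P'=\bigoplus p^iP_i$. Both $W$ and $P$ map supersurjectively onto $W/V$, so there are homomorphisms $\alpha:P\to W$ and $\beta:W\to P$ compatible with these maps. The image of $\beta\alpha-1$ lies in $P'\leqslant pP$, so $\beta\alpha$ is an automorphism. Therefore $W=\Ker\beta\oplus\alpha(P)$ and $V=\Ker\beta\oplus\alpha(P')$. Finally, $\Ker\beta$ is a permutation module by Lemma \ref{facts}(2).
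\end{proof}

\begin{prop}\label{splitting}
Let $p$ be odd and let $(W,V)$ be a pair for $G$, with $T_i=T_i(W,V)$. If $\ell(T_i)+\ell(T_{i+1})\leq p-2$ for all $i\geq0$, then the pair is split.
\end{prop}

\begin{proof}
Fix non-negative integers $r_0,r_1,\dots$, almost all zero, with $r_i+r_{i+1}\leq p-2$ for all $i$, and put $m=\sum r_i$. For $1\leq a\leq m$, let $d(a)$ be the least $i$ such that $a\leq r_0+\dots+r_i$. Call a chain of $RG$-submodules
\[
pW=E_0\leqslant E_1\leqslant\dots\leqslant E_m=W
\]
\emph{admissible} if $E_{r_0+\dots+r_i}=W^{(i)}+pW$ for all $i$, and each $S_a=E_a/E_{a-1}$ is an $(R/pR)G$-permutation module. By hypothesis there is an admissible chain with $r_i=\ell(T_i)$.

Given an admissible chain, put $\Lambda_a=E_a\cap W^{(d(a))}$. Since $pW\leqslant E_a\leqslant W^{(d(a))}+pW$, the natural $RG$-homomorphism $\sigma_a:\Lambda_a\to S_a$ is onto. A \emph{frame} is a family of $R$-linear maps $P_a\to\Lambda_a$, with $P_a$ free over $R$, that induce bijections $P_a/pP_a\to S_a$.

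\medskip\noindent\emph{Step 1: every frame gives a Smith decomposition.}
The map $\bigoplus P_a\to W$ is bijective modulo $p$, hence bijective. We identify $P_a$ with its image, so that
\[
W=\bigoplus_a P_a,\qquad E_a=\bigoplus_{b\leq a}P_b\oplus\bigoplus_{b>a}pP_b .
\]
Put $V'=\bigoplus p^{d(a)}P_a\leqslant V$. If $v=p^iw\in V$, then $w\in W^{(i)}\leqslant\bigoplus_{d(a)\leq i}P_a+pW$, and so $v\in V'+p^{i+1}W$. Hence $V\cap p^iW\leqslant V'+(V\cap p^{i+1}W)$ for all $i\geq0$. As $p^iW\leqslant V'$ for large $i$, we get $V=V'$. Thus the modules $\bigoplus_{d(a)=i}P_a$ form a Smith decomposition. Writing $c(a,b)=\max\{1,d(b)-d(a)\}$, we obtain
\begin{equation}\label{lambda}
\Lambda_a=\bigoplus_{b\leq a}P_b\oplus\bigoplus_{b>a}p^{c(a,b)}P_b,\qquad
\Ker\sigma_a=\bigoplus_{b<a}P_b\oplus\bigoplus_{b\geq a}p^{c(a,b)}P_b .
\end{equation}

If every $\sigma_a$ is supersurjective, then Lemma \ref{facts}(3) provides a frame consisting of $RG$-permutation modules and $RG$-homomorphisms, and the pair is split. So it suffices to prove that the $\sigma_a$ are supersurjective for every admissible chain. We use induction on $|G|$, the case $G=1$ being clear.

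\medskip\noindent\emph{Step 2: $G=\langle g\rangle$ has order $p$.}
Write $S_a=S_a'\oplus S_a''$, with $S_a'$ free over $(R/pR)G$ and $S_a''$ trivial. Choose a frame with $P_a=F_a\oplus C_a$, where $C_a$ lifts $S_a''$, and $F_a$ is a free $RG$-module lifting $S_a'$ by an $RG$-homomorphism $F_a\to\Lambda_a$. Then $F=\bigoplus F_a$ is an $RG$-submodule of $W$, and $Y=W/F$ is a lattice, equal to $\bigoplus C_a$ as an $R$-module. We claim that $x=g-1$ annihilates $Y$.

We have $xC_a\leqslant\Ker\sigma_a$ in $W$. So by \eqref{lambda}, in $Y$ we have
\[
xC_a\leqslant\bigoplus_{b<a}C_b\oplus\bigoplus_{b\geq a}p^{c(a,b)}C_b .
\]
For $b\geq a$, the inequalities $r_i+r_{i+1}\leq p-2$ give
\[
b-a+1\leq r_{d(a)}+\dots+r_{d(b)}\leq(p-2)\,c(a,b).
\]
For $n\in\Z$, let $Y_n$ be the sum of those $p^kC_b$ with $k\geq0$ and $k(p-2)-b\geq n$. The last two displays show that $xY_n\leqslant Y_{n+1}$. Since $Y_{-m}=Y$ and $Y_{k(p-2)}\leqslant p^kY$, it follows that
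\begin{equation}\label{estimate}
x^{m+k(p-2)}Y\leqslant p^kY\qquad\text{for all }k\geq0 .
\end{equation}
On the other hand, expanding $(1+x)^p=1$ gives $x^p=pux$, where $u\in-1+xRG$ is a unit of the local ring $RG$. Hence $x^{1+n(p-1)}Y=p^nxY$ for all $n\geq0$. Given $j\geq0$, take $n=m+j(p-2)$, so that $n(p-1)=m+(n+j)(p-2)$. Then \eqref{estimate} yields $p^nxY\leqslant p^{n+j}Y$, that is, $xY\leqslant p^jY$. As $j$ is arbitrary, $xY=0$.

Now let $z\in S_a^G$, and choose $w\in\Lambda_a$ with $\sigma_a(w)=z$. By the claim, $xw\in F\cap\Lambda_a$, which is a free $RG$-module by \eqref{lambda}. Since $1+g+\dots+g^{p-1}$ annihilates $xw$, there is $f\in F\cap\Lambda_a$ with $xw=xf$. Thus $w-f\in\Lambda_a^G$. The element $\sigma_a(f)=z-\sigma_a(w-f)$ lies in $(S_a')^G=\sigma_a(F_a^G)$. Hence $z\in\sigma_a(\Lambda_a^G)$.

\medskip\noindent\emph{Step 3: $|G|>p$.}
The chain remains admissible for every subgroup, so by induction we need only show that $\Lambda_a^G\to S_a^G$ is onto. Let $Z\lhd G$ have order $p$. By Step 2 there is a frame $(P_a)$ consisting of $RZ$-permutation submodules of $W$. Taking $Z$-fixed points in Step 1 gives
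\[
W^Z=\bigoplus_a P_a^Z,\qquad V^Z=\bigoplus_a p^{d(a)}P_a^Z,\qquad
E_a^Z=\bigoplus_{b\leq a}P_b^Z\oplus\bigoplus_{b>a}pP_b^Z .
\]
The natural $RG$-homomorphism $E_a^Z/E_{a-1}^Z\to S_a^Z$ is injective, and it is onto because $P_a^Z\to S_a^Z$ is. Moreover, $S_a^Z$ is an $(R/pR)[G/Z]$-permutation module. So the $E_a^Z$ form an admissible chain for the pair $(W^Z,V^Z)$ for $G/Z$, with the same integers $r_i$. The associated surjections are the maps $\Lambda_a^Z\to S_a^Z$. By induction they are onto on $G/Z$-fixed points, as required.
\end{proof}

The last lemma is needed only for Corollary \ref{cor}. It is a form of the lifting criterion of \cite{CW}.

\begin{lemma}\label{mod2p}
If $W$ is an $RG$-lattice and $W/2pW$ is an $(R/2pR)G$-permutation module, then $W$ is a permutation module.
\end{lemma}

\begin{proof}
For odd $p$, apply Proposition \ref{splitting} with $V=W$. For $p=2$ we use induction on $|G|$, the case $G=1$ being clear.

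Let $G=\langle g\rangle$ have order $2$. As in Step 2 above, lift the free part of $W/4W$ to a free submodule $F$ of $W$. Then $W/F$ is a lattice on which $g$ acts as $1+4y$ for some endomorphism $y$. From $g^2=1$ we get $y=-2y^2$, so $y=0$. Hence $W$ is a permutation module by Lemma \ref{facts}(4).

Let $|G|>2$, and let $Z\lhd G$ have order $2$. By induction, $W$ is a permutation module over every proper subgroup. In particular $W^Z/4W^Z=(W/4W)^Z$, which is a permutation module for $G/Z$. By induction again, $W^Z$ is a permutation module, and so $W^G\to(W/4W)^G$ is onto. Thus $W\to W/4W$ is supersurjective, and Lemma \ref{facts}(6) applies.
\end{proof}

\begin{remark}\label{base}
If $p$ is a prime element of $R$, then $R'=R[\sqrt p\,]$ is a complete discrete valuation ring with residue field $\F$, free of rank $2$ over $R$. Extension of scalars to $R'$ commutes with the formation of $U^N$, $U_N$ and $T_i(U)$, and it takes split pairs to split pairs. Since $R'\otimes_RU\simeq U\oplus U$ over $RG$, Lemma \ref{facts}(2) shows that $U$ is a permutation module if and only if $R'\otimes_RU$ is one. So in proving that $U$ is a permutation module, we may assume that $p$ is a product of two non-units.
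\end{remark}

\section{Proofs of the main theorems}

If $U$ is a permutation module, then Lemma \ref{pairofU} gives $U_N=\bigoplus P_i$ and $U^N=\bigoplus p^iP_i$, with $R[G/N]$-permutation modules $P_i$. By Lemma \ref{smith},
\[
T_i(U)\simeq P_i/pP_i,\qquad U_{N,t}=\bigoplus t^iP_i,\qquad (U/2pU^N)_N=\bigoplus P_i/2p^{i+1}P_i .
\]
Also $\rank U^H=\sum\rank P_i^H=\sum\dim\overline{P_i}^{\,H}$ for $H\geqslant N$. So the conditions in Theorems \ref{main} and \ref{inter} and in Corollary \ref{cor} are necessary. We prove that they are sufficient.

\begin{proof}[Proof of Theorem \ref{inter}]
We use induction on $|N|$. If $N=1$, then $U_{N,t}=U$.

Suppose that $|N|=p$. Put $W=U_N$, $V=U^N$ and $L=U_{N,t}=V+tW$. In terms of a Smith decomposition $W=W_0\oplus W_1$, we have
\[
L=W_0\oplus tW_1,\qquad V=W_0\oplus s(tW_1),\qquad tW=tW_0\oplus tW_1 .
\]
Hence $L/V$ is free over $R/sR$ and $L/tW$ is free over $R/tR$. As $s$ and $t$ are not units, $\overline L$ is the direct sum of the images of $V$ and $tW$. By Lemma \ref{facts}(5) we can write $L=X\oplus Y$, where $X$ and $Y$ are permutation submodules whose images in $\overline L$ are those of $V$ and $tW$ respectively.

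For any such decomposition, the maps $Y/sY\to L/V$ and $X/tX\to L/tW$ are bijective modulo $\pi$, and hence bijective. That is,
\begin{equation}\label{caps}
L=V+Y,\quad V\cap Y=sY,\qquad L=tW+X,\quad tW\cap X=tX .
\end{equation}
So the projection $L\to X$ restricts to a surjection $V\to X$ with kernel $sY\simeq Y$. This surjection splits by Lemma \ref{facts}(4). Replacing $X$ by the image of a section, we obtain a decomposition of the same kind with $X\leqslant V$. In the same way, $tW\to Y$ is onto with kernel $tX$, and we can change $Y$, keeping $X$, so that $Y\leqslant tW$. Now \eqref{caps} gives $V=X\oplus sY$ and $tW=tX\oplus Y$. Writing $Y=tP$ with $P\leqslant W$, we have $P\simeq Y$ and
\[
W=X\oplus P,\qquad V=X\oplus pP .
\]

Since $X\leqslant U^N$, we may regard $X$ as a submodule of $U$, and the composite $U\to W\to X$ is the identity on it. Hence $U=X\oplus K$, where $K$ is the kernel of this composite, and $K_N=P$, $K^N=pP$. By Lemma \ref{facts}(2), $K\res N$ is a product of copies of $R$ and $RN$. No copy of $R$ occurs, because $K^N=pK_N$. So $K\res N$ is free and $K^N\simeq P$ is a permutation module. By Theorem \ref{weiss}, $K$ is a permutation module, and therefore so is $U$.

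Suppose now that $|N|>p$, and choose a subgroup $M\leqslant N$ of order $p$ that is normal in $G$. By Lemma \ref{trans}, the $R[G/M]$-lattice $U_{M,t}$ satisfies the hypotheses of the theorem with respect to $N/M$. By induction it is a permutation module. The case of order $p$, applied to $M$, shows that $U$ is a permutation module.
\end{proof}

\begin{prop}\label{criterion}
If $U\res N$ is a permutation module and the pair $(U_N,U^N)$ is split, then $U$ is a permutation module.
\end{prop}

\begin{proof}
By Remark \ref{base} we may assume that $p=st$ with $s$ and $t$ non-units. Lemma \ref{smith}(1) shows that $U_{N,t}$ is a permutation module, so Theorem \ref{inter} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
Apply Proposition \ref{splitting} to the pair $(U_N,U^N)$ for $G/N$, and then apply Proposition \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
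If $p\geq5$ and Conditions 1 and 2 hold, then $\ell(T_i(U))+\ell(T_{i+1}(U))\leq2\leq p-2$, and Theorem \ref{length} applies.

Now let $p$ be arbitrary, let $U$ have finite rank, and assume Conditions 1 and $2'$. By Remark \ref{base} we may assume that $p=st$ with $s$ and $t$ non-units. Put $L=U_{N,t}$ and $\Gamma=G/N$. By Lemma \ref{smith}(2), we have $\overline L\simeq\bigoplus\overline{T_i(U)}\simeq\overline P$ for some $R\Gamma$-permutation module $P$. The lattices $L$ and $U^N$ have the same character, and $\dim\overline P^{\,D}=\rank P^D$ for all $D\leqslant\Gamma$. So Condition $2'$ says that
\begin{equation}\label{ranks}
\rank L^D=\rank P^D
\end{equation}
for every cyclic subgroup $D$ of $\Gamma$.

The two sides of \eqref{ranks} are the inner products of the characters of $L$ and $P$ with $\Ind_D^\Gamma1$. By Artin's induction theorem \cite[\S13.1]{Serre}, every permutation character of $\Gamma$ is a rational combination of the characters $\Ind_D^\Gamma1$ with $D$ cyclic. Hence \eqref{ranks} holds for all $D\leqslant\Gamma$. Since $L^D$ is an $R$-direct summand of $L$, the map $\overline{L^D}\to\overline L^{\,D}$ is injective, and by \eqref{ranks} it is bijective. Thus $L\to\overline L$ is supersurjective. By Lemma \ref{facts}(6), $L$ is a permutation module, and Theorem \ref{inter} finishes the proof.
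\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $W=U_N$ and $V=U^N$. Under the conditions of Theorem \ref{est}, the map $W\to W/V$ is supersurjective because $V$ is coflasque. So Lemma \ref{schanuel} and Proposition \ref{criterion} show that $U$ is a permutation module, whatever its rank.

For the second assertion, let $q=p$ if $p$ is odd and $q=4$ if $p=2$, so that $qR=2pR$. Suppose that $U\res N$ is a permutation module and that $Q=W/qV=\bigoplus B_i$ is a permutation block module. The module $Q/qQ=W/qW$ is free over $R/qR$, so $B_i=0$ unless $q$ divides $p^i$. Hence $W/qW$ is a permutation module over $R/qR$, and $W$ is a permutation module by Lemma \ref{mod2p}.

For every $H\leqslant G/N$, the module $W^H$ therefore maps onto $(Q/qQ)^H=Q^H/qQ^H$. By Nakayama's Lemma it maps onto $Q^H$. Lemma \ref{schanuel} now gives permutation submodules $P_i$ with $W=\bigoplus P_i$ and $qV=\bigoplus p^iP_i$. As $qV\leqslant qW$, we have $P_i=0$ unless $q$ divides $p^i$. Dividing by $q$ shows that $(W,V)$ is split, and Proposition \ref{criterion} applies.
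\end{proof}

\section{Counterexamples}

In this section $R=\Z_p$ and all lattices have finite rank. Let $C=\langle c\rangle$ have order $p$, and let $\OO=\Z_p[\zeta]$, where $\zeta$ is a primitive $p$th root of unity. For $0\leq r\leq p$, let $J_r=\F_p[x]/(x-1)^r$, with $c$ acting as $x$. If $r<p$, the only nonzero subquotients of $J_r$ that are permutation modules are one-dimensional, so $\ell(J_r)=r$.

\begin{lemma}\label{glue}
Let $V\leqslant W$ be $\Z_pC$-lattices with $W/V\simeq J_r$, and let $N=\langle n\rangle$ have order $p$. There is a $\Z_p[N\times C]$-lattice $U$ such that $U\res N$ is a permutation module and $(U_N,U^N)\simeq(W,V)$. Its layers are $T_0(U)=V/pW$, $T_1(U)=W/V$ and $T_i(U)=0$ for $i>1$.
\end{lemma}

\begin{proof}
Let $D=\OO[x]/\prod_{j=1}^r(x-\zeta^j)$, with $n$ acting as $\zeta$ and $c$ as $x$. Then $D/(1-\zeta)D\simeq J_r$. Let $n$ act trivially on $W$, and let $U\leqslant W\oplus D$ be the pullback of $W\to J_r\leftarrow D$.

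Choose an $\OO$-basis $y_1,\dots,y_r$ of $D$. Then choose a $\Z_p$-basis $w_1,\dots,w_k$ of $W$ such that $w_j$ and $y_j$ have the same image in $J_r$ for $j\leq r$, and $w_j\in V$ for $j>r$. Since $\Z_pN$ is the pullback of $\Z_p\to\F_p\leftarrow\OO$, the module $U\res N$ is the direct sum of the free modules generated by the $(w_j,y_j)$ with $j\leq r$ and the trivial modules generated by the $(w_j,0)$ with $j>r$. So the projection to $W$ identifies $U_N$ with $W$ and $U^N$ with $V$. The layers are read off from $W^{(0)}=V$ and $W^{(1)}=W$.
\end{proof}

\begin{example}\label{ex1}
Let $W=\OO$, with $c$ acting as $\zeta$, and let $V=(1-\zeta)^rW$, where $0\leq r\leq p-1$. Lemma \ref{glue} gives a lattice $U$ with
\[
T_0(U)\simeq J_{p-1-r},\qquad T_1(U)\simeq J_r .
\]
It is not a permutation module, because $U_N=\OO$ is not. So Theorem \ref{length} fails with the bound $p-1$, however that total is divided between the two layers. The same is true at any position $i$: tensoring $U$ with $\Z_pN'$, where $|N'|=p^i$, and replacing $N$ by $N\times N'$ moves these layers to $T_i$ and $T_{i+1}$. For $p\in\{2,3\}$ and $r=1$, the group acts trivially on all layers. So the first part of Theorem \ref{main} is false for these primes.
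\end{example}

\begin{example}\label{ex2}
The maximal ideal $\mathfrak m\simeq\Z_p\oplus\OO$ of $\Z_pC$ is not a permutation module. Apply Lemma \ref{glue} to the pairs $(\Z_pC,\mathfrak m)$ and $(\mathfrak m,p\Z_pC)$, whose quotients are $J_1$ and $J_{p-1}$. Neither of the resulting lattices is a permutation module. Yet $U_{N,1}=U_N$ is free over $\Z_pC$ for the first, and $U_{N,p}=U^N$ is free over $\Z_pC$ for the second. So Theorem \ref{inter} fails at both endpoints, as was already known from \cite{MZ}.
\end{example}

\begin{example}\label{ex3}
Let $p\in\{2,3\}$, $N=N_1\times N_2$ and $G=N\times C$, where $N_1$ and $N_2$ have order $p$. We choose lattices $U_j$ for $N_j\times C$ as follows. If $p=3$, both are the lattice of Example \ref{ex1} with $r=1$. If $p=2$, they are the two lattices of Example \ref{ex2}. In every case $T_0(U_j)\simeq T_1(U_j)\simeq\F_p$.

Put $U=U_1\otimes_{\Z_p}U_2$, with $C$ acting diagonally. Then $U\res N$ is a permutation module, and
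\[
U_N=(U_1)_{N_1}\otimes(U_2)_{N_2},\qquad U^N=U_1^{N_1}\otimes U_2^{N_2}.
\]
For $p=2$, both are isomorphic to $\Z_2C\otimes\mathfrak m$, which is free. For $p=3$, both are isomorphic to $\OO\otimes_{\Z_3}\OO$. To identify this module, compare the exact sequences
\[
0\to\OO\otimes\OO\to\Z_3C\otimes\OO\to\OO\to0,\qquad 0\to\Z_3\to\Z_3C\to\OO\to0 .
\]
Schanuel's Lemma and the Krull--Schmidt Theorem give $\OO\otimes\OO\simeq\Z_3\oplus\Z_3C$. So for both primes, $U^N$ and $U_N$ are permutation modules with a nonzero free summand.

Tensoring Smith decompositions shows that the filtration of $U_N/pU_N$ in Definition \ref{layers} is the tensor product of the filtrations of the two factors. Hence
\[
T_i(U)\simeq\bigoplus_{a+b=i}T_a(U_1)\otimes T_b(U_2),
\]
and $C$ acts trivially on every layer. If $U$ were a permutation module, Lemma \ref{pairofU} would give $\overline{U_N}\simeq\bigoplus T_i(U)$. This is impossible, since $\overline{U_N}$ has a nonzero free $\F_pC$-summand. Thus $U\res N$, $U^N$, $U_N$ and all the layers are permutation modules, but $U$ is not.
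\end{example}

\end{document}
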